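\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,tabularx,booktabs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pre}{\mathrm{in}}
\newcommand{\post}{\mathrm{out}}
\newcommand{\pl}[1]{\mathsf{#1}}
\newcommand{\ven}{\mathbf{n}}
\newcommand{\veu}{\mathbf{u}}
\newcommand{\vev}{\mathbf{v}}
\newcommand{\vey}{\mathbf{y}}
\newcommand{\vez}{\mathbf{z}}
\newcommand{\vep}{\mathbf{p}}
\newcommand{\vea}{\mathbf{a}}
\newcommand{\veb}{\mathbf{b}}
\newcommand{\veX}{\mathbf{X}}
\newcommand{\vezero}{\mathbf{0}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

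\title{High-Multiplicity Shop Scheduling with Few Job Types:\\ From Fixed-Parameter Tractable to PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In high-multiplicity scheduling, jobs come in few types, and the number of jobs of each type is written in binary.
When every job runs on a single machine, configuration integer programs yield fixed-parameter algorithms for a wide range of such problems.
We ask whether this extends to shop scheduling, where a job visits several machines.

We show that it does not, even when every structural parameter is a constant.
There is one \emph{fixed} list of job types for a four-machine flow shop for which makespan minimization is \PSPACE-complete, although the jobs are specified by nothing but their multiplicities.
The same holds for a two-machine job shop, and for a permutation flow shop with a constant number of machines.
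Hence these problems are not in \NP{} unless $\NP=\PSPACE$, and, unconditionally, no fixed integer program describes their optimal makespan.

We complement this with a fixed-parameter algorithm for the three-machine flow shop, parameterized by the largest processing time.
Together with a classical theorem on open shops, this classifies flow shops, job shops and open shops with short jobs for every number of machines.
\end{abstract}

\section{Introduction}
In this paper we determine which shop scheduling problems become easy when there are only a few types of short jobs.

Let us first recall what happens on parallel machines.
Suppose that there are $d$ job types and that the input gives a \emph{multiplicity vector} $\ven\in\N^d$ in binary~\cite{HS91}.
The work of one machine is described by a \emph{configuration}, which counts the jobs of each type placed on it, and a schedule is a decomposition of $\ven$ into configurations.
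Knop, Kouteck\'y, Levin, Mnich and Onn~\cite{KKLMO19} formalized this as \textsc{Multitype Integer Monoid Optimization} (MIMO), and proposed the program of finding fast exact algorithms for high-multiplicity scheduling with few job types.
They obtained such algorithms when, besides $d$, either the number $m$ of machines or the largest processing time $p_{\max}$ is small.
Recent work~\cite{KK26,JOS26} removes both restrictions for makespan minimization, as long as there are few machine types.

All of this concerns machines that work independently.
In a \emph{flow shop}, by contrast, every job passes through machines $1,\dots,m$ in this order, and a job type is a vector $\vep\in\N^m$ of processing times.
There are good reasons to expect that few job types help here, too.
By the Steinitz Lemma, the optimal makespan exceeds the largest machine load by only $O(m^2p_{\max})$, however many jobs there are~\cite{Sev94}.
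So for a fixed list of job types, only a constant number of candidates for the optimum remain.
One would expect an optimal schedule to consist of a few periodic pieces, which a small integer program could find.
We show that this picture is right for three machines and wrong for four.
The general problem is the following.

\begin{center}
\begin{tabularx}{\textwidth}{lX}
\multicolumn{2}{l}{\textsc{High-Multiplicity Shop Scheduling}}\\
\textbf{Input:} & Job types $1,\dots,d$, each a sequence of operations with a machine and a length; multiplicities $\ven\in\N^d$ and a bound $T\in\N$, both in binary.\\
\textbf{Decide:} & Can $n_j$ jobs of each type $j$ be scheduled without preemption, with makespan at most $T$?
\end{tabularx}
\end{center}

This is the \emph{job shop}, in which a job may visit a machine repeatedly.
The flow shop is a special case.
In the \emph{permutation flow shop}, all machines must also process the jobs in the same order.
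In the \emph{open shop}, each job has one operation per machine, and these may be processed in any order.

\paragraph{Parameterized Complexity.}
A problem is \emph{fixed-parameter tractable} (\FPT) with parameter $k$ if it can be solved in time $f(k)|I|^{O(1)}$ for a computable function $f$.
We call a choice of machines and job types a \emph{fixed shop} if it is not part of the input, so that the input is just $(\ven,T)$.
In a fixed shop, $d$, $m$, $p_{\max}$ and the number of operations per job are all constants.
Hardness of a fixed shop therefore rules out all these parameters at once.

\subsection{Our contributions}
We give hardness results and algorithms that meet at an exact threshold in the number of machines.

\subsubsection{Hard Shops}
Our main result is the following.

\begin{theorem}\label{thm:main}
\textsc{High-Multiplicity Shop Scheduling} is \PSPACE-complete for
\begin{enumerate}
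\item\label{main:job} a fixed job shop with two machines,
\item\label{main:flow} a fixed flow shop with four machines, and
\item\label{main:perm} a fixed permutation flow shop.
\end{enumerate}
In each case, hardness holds even if $T$ is the largest machine load, and $\ven$ and $T$ are fixed affine functions of two integers.
\end{theorem}

Thus, unless $\NP=\PSPACE$, optimal schedules have no short description that can be verified in polynomial time.
We draw two further consequences.
The first is unconditional.
The second concerns the ordinary encoding, in which jobs are listed one by one.
Recall that a set of integer vectors is \emph{semilinear} if it is a finite union of sets $\{\vev_0+\sum_{i=1}^r\lambda_i\vev_i \mid \lambda_i\in\N\}$.

\begin{corollary}\label{cor:semilinear}
For each shop of Theorem~\ref{thm:main}, the set of yes-instances $(\ven,T)$ is not semilinear.
In particular, it is not the projection of the solution set of any fixed integer linear program, such as a configuration IP.
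\end{corollary}

\begin{corollary}\label{cor:explicit}
Let jobs be listed explicitly.
Suppose that the four-machine flow shop is \FPT{} parameterized by $p_{\max}$, or that the two-machine job shop is \FPT{} parameterized by the largest total length of a job.
Then every language accepted by a nondeterministic Turing machine in linear space and polynomial time can be decided deterministically in time $O(2^{\varepsilon\ell})$ on inputs of length $\ell$, for every $\varepsilon>0$.
\end{corollary}

The conclusion of Corollary~\ref{cor:explicit} would allow us to search all $\ell$-bit strings in time $O(2^{\varepsilon \ell})$, for any property that can be checked in linear space and polynomial time.

\subsubsection{Tractable Shops}
Four machines in part~\ref{main:flow} of Theorem~\ref{thm:main} cannot be reduced to three, unless $\textsf{P}=\PSPACE$.

\begin{theorem}\label{thm:three}
The optimal makespan of a three-machine flow shop with high multiplicities can be computed in time $f(p_{\max})|I|^{O(1)}$ for a computable function $f$.
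\end{theorem}

The two integers in Theorem~\ref{thm:main} are needed as well.
If demand is governed by a single lot size, the optimum is eventually periodic up to a linear term.
Write $\OPT(\ven)$ for the optimal makespan.

\begin{proposition}\label{prop:lot}
Fix a job shop and $\ven^0,\ven^1\in\N^d$, and let $\lambda$ be the largest machine load of $\ven^1$.
Then $\OPT(\ven^0+k\ven^1)-\lambda k$ is an eventually periodic function of $k\in\N$.
In particular, it can be computed in time polynomial in $\log k$.
\end{proposition}

Open shops were already understood.
Fiala~\cite{Fia83} proved that the optimum equals the largest machine load as soon as that load is at least $c(m)p_{\max}$, for an explicit function $c$.
Otherwise there are at most $m\,c(m)p_{\max}$ jobs of positive length, and brute force applies.
Table~\ref{tab:main} shows the resulting classification.

\begin{table}[h]
\centering
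\begin{tabular}{lll}
\toprule
Model & \FPT{} in $m+p_{\max}$ & \PSPACE-complete for a fixed shop\\
\midrule
Open shop & all $m$ (Fiala~\cite{Fia83}) & ---\\
Flow shop & $m\le3$ (Theorem~\ref{thm:three}) & $m\ge4$ (Theorem~\ref{thm:main})\\
Job shop & $m=1$ (trivial) & $m\ge2$ (Theorem~\ref{thm:main})\\
\bottomrule
\end{tabular}
\caption{Makespan minimization in shops with high multiplicities.}\label{tab:main}
\end{table}

\subsection{Related Work}
\paragraph{High-Multiplicity Scheduling.}
Goemans and Rothvo{\ss}~\cite{GR20} solved bin packing with a constant number of item types in polynomial time.
Koana and Kumabe~\cite{KK26} showed that it is \FPT{} in the number of types, and Jansen, Ohnesorge and Schumacher~\cite{JOS26} extended this to MIMO with convex costs and few types of locations.
Kouteck\'y and Zink~\cite{KZ20} proved \NP-hardness for a constant number of job types, using many machine types and large processing times.
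Brauner et al.~\cite{BCGK05} discuss the difficulty of describing high-multiplicity schedules compactly.
Shop scheduling is one of the areas in the survey of open problems by Mnich and van Bevern~\cite{MvB18}.

\paragraph{Shop Scheduling.}
Johnson~\cite{Joh54} solved the two-machine flow shop.
The three-machine flow shop and the two-machine job shop are strongly \NP-hard~\cite{GJS76}, and the latter remains so with lengths $1$ and $2$~\cite{LR79}.
These reductions encode the input in an unbounded list of job types.
For many similar jobs, additive approximations are known from vector summation~\cite{Sev94} and from fluid relaxations~\cite{BG99,BPW01}.
We know of no earlier hardness result for a fixed shop.
Forcing a frame of gaps that other jobs must fill, as we do in Section~\ref{sec:flow}, goes back to Garey, Johnson and Sethi~\cite{GJS76}.
The interleaving problem in Section~\ref{sec:job} is related to the shuffle problems of Warmuth and Haussler~\cite{WH84}.

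\paragraph{Tools from Petri Nets.}
Our intermediate problem is the \emph{legal firing sequence} problem of Watanabe, Mizobata and Onaga~\cite{WMO89}, restricted to a fixed net.
We enforce zero tests by counting loop iterations, a technique due to Czerwi\'nski, Lasota, Lazi\'c, Leroux and Mazowiecki~\cite{CLLLM21}.
Draghici, Haase and Ryzhikov~\cite{DHR24} proved that reachability is \PSPACE-hard in a fixed vector addition system with states.
Section~\ref{sec:net} proves a variant of this in which the number of firings of every transition is prescribed, as multiplicities require.
Proposition~\ref{prop:lot} is an application of a theorem of Hauschildt and Jantzen~\cite{HJ94}.

\paragraph{Paper Organization.}
Section~\ref{sec:prelim} defines schedules and nets.
Section~\ref{sec:net} constructs a fixed net whose firing counts are hard to recognize.
Section~\ref{sec:model} models an arbitrary net in each of the three shops, and proves Theorem~\ref{thm:main} and its corollaries.
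Section~\ref{sec:easy} proves Theorem~\ref{thm:three} and Proposition~\ref{prop:lot}, and Section~\ref{sec:open} lists open questions.
Two routine lemmas, marked $(\star)$, are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}
Let $\N=\{0,1,\dots\}$ and $[k]=\{1,\dots,k\}$.
Inequalities between vectors are coordinatewise.

\subsection{Schedules}
Operations have lengths in $\N$.
A \emph{schedule} orders the operations on each machine and gives each a nonnegative start time.
An operation may start only when its predecessor in its job and its predecessor on its machine have been completed.
Operations of length zero obey the same rules.
Rounding all start times down preserves feasibility, so we may assume that they are integers.
The \emph{load} of a machine is the total length of its operations.
If a machine has load $T$ and the makespan is at most $T$, then that machine is busy throughout $[0,T]$.

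\begin{lemma}[$\star$]\label{lem:member}
\textsc{High-Multiplicity Shop Scheduling} is in \PSPACE{} for job shops, flow shops and permutation flow shops.
\end{lemma}

\subsection{Nets}
A \emph{(Petri) net} has a set $[k]$ of \emph{places} and a finite set of \emph{transitions}.
Each transition $t$ has vectors $\pre_t,\post_t\in\N^k$, which we also view as multisets of places, and we write it as $\pre_t\to\post_t$.
A \emph{marking} $\veu\in\N^k$ puts $u_x$ tokens on each place $x$.
\emph{Firing} $t$ consumes the tokens $\pre_t$, which must be present, and then produces the tokens $\post_t$.
So a sequence $t_1,\dots,t_l$ is \emph{legal} from $\veu$ if
\begin{equation}\label{eq:legal}
\sum_{j\le i}\pre_{t_j}\;\le\;\veu+\sum_{j<i}\post_{t_j}\qquad\text{for all }i\in[l].
\end{equation}
A vector $\vey$ of nonnegative integers is \emph{firable} from $\veu$ if some legal sequence contains each transition $t$ exactly $y_t$ times.
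Put $\pre(\vey)=\sum_ty_t\pre_t$ and $\post(\vey)=\sum_ty_t\post_t$.
We call the pair $(\veu,\vey)$ \emph{proper} if $\vey\ne\vezero$ and
\[
\veu\;\le\;\pre(\vey)\;\le\;\veu+\post(\vey).
\]

\subsection{Permutation Flow Shops as Nets}
With a list of flow shop job types we associate its \emph{lag net}.
It has places $[m-1]$, and for each job type $\vep=(p_1,\dots,p_m)$ it has the transition
\[
(p_1,\dots,p_{m-1})\;\to\;(p_2,\dots,p_m).
\]

\begin{lemma}\label{lem:lag}
Suppose that all machines have load $T$.
There is a permutation schedule of makespan at most $T$ if and only if $\ven$ is firable from $\vezero$ in the lag net.
\end{lemma}
\begin{proof}
No machine is idle in such a schedule, so the order of the jobs determines all start times.
Consider a job $\vep$, and let $S_i$ be the total length on machine $i$ of the jobs before it.
The job starts on machine $i$ at time $S_i$.
Its operations are correctly ordered if and only if $S_{i+1}-S_i\ge p_i$ for all $i<m$.
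Since $S_{i+1}-S_i$ is the net effect of the earlier jobs on place $i$, this is condition~\eqref{eq:legal}.
\end{proof}

\section{A Net with Hard Firing Counts}\label{sec:net}
A \emph{counter machine} has finitely many counters over $\N$, finitely many states including an initial state $q_0$ and a final state $q_f$, and finitely many instructions $(q,\mathit{op},q')$.
Here $\mathit{op}$ increments a counter, decrements a positive counter, or \emph{tests} that a counter is zero.
The machine may be nondeterministic.
A run is \emph{accepting} if it leads from $q_0$ to $q_f$.
We use the classical simulation of Turing machines~\cite{FMR68} in the following form.

\begin{lemma}[$\star$]\label{lem:counter}
Let $M$ be a one-tape nondeterministic Turing machine with tape alphabet $[\gamma]$, and let $g>\gamma$ and $b\ge1$ be integers.
There are a counter machine $\mathcal M$ and a constant $c$ with the following property.
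Let $w=w_1\cdots w_b$ consist of $b$ blocks of length $s\ge1$.
Let $X_i$ be the number whose base-$g$ digits, starting from the least significant one, are the symbols of $w_i$.
Let $\veX=(X_1,\dots,X_b,0,\dots,0)$.
\begin{enumerate}
\item If $M$ accepts $w$ in $\tau\ge1$ steps without leaving $w$, then $\mathcal M$ has an accepting run from $\veX$ with all counters at most $g^s$, at most $c\tau$ tests, and at most $c\tau g^s$ steps.
\item If $\mathcal M$ has an accepting run from $\veX$, then $M$ accepts $w$.
\end{enumerate}
\end{lemma}

Two things must be arranged to turn a counter machine into a net.
A net cannot test for zero.
Moreover, we have to prescribe how often each transition fires, without knowing the run.

\begin{lemma}\label{lem:net}
For every counter machine $\mathcal M$ there is a net, with all vectors $\pre_t$ and $\post_t$ nonzero, that has the following property.
For counter values $\veX$ and positive integers $B\ge\|\veX\|_\infty$ and $C$, there is a proper pair $(\veu,\vey)$, whose entries are fixed affine functions of $\veX$, $B$, $C$ and $BC$, such that:
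\begin{enumerate}
\item if $\mathcal M$ has an accepting run from $\veX$ with all counters at most $B$, at most $C$ tests and at most $BC$ steps, then $\vey$ is firable from $\veu$;
\item if $\vey$ is firable from $\veu$, then $\mathcal M$ has an accepting run from $\veX$.
\end{enumerate}
\end{lemma}
\begin{proof}
Add a new counter $x_0$ that starts at zero and is never changed.
For every counter, including $x_0$, add an instruction from $q_f$ to $q_f$ that tests it.
This does not affect acceptance, and it lets us append any number of tests to an accepting run.
We may also assume that some instruction leaves $q_0$.

\paragraph{The Net.}
There is a place for each state, two places $x,\bar x$ for each counter $x$, and two places $e_1,e_2$ for each test instruction $e$.
There are four more places, $\pl{ticket}$, $\pl{credit}$, $\pl{run}$ and $\pl{done}$.
An instruction from $q$ to $q'$ that increments or decrements $x$ becomes, respectively,
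\[
q+\bar x\to q'+x\qquad\text{or}\qquad q+x\to q'+\bar x .
\]
An instruction $e$ from $q$ to $q'$ that tests $x$ becomes five transitions:
\begin{gather*}
q+\pl{ticket}\to e_1,\qquad e_1\to e_2,\qquad e_2\to q',\\
e_1+\bar x\to e_1+x+\pl{credit},\qquad e_2+x\to e_2+\bar x+\pl{credit}.
\end{gather*}
The last two are the \emph{loops} of $e$.
Call all transitions so far \emph{simulating}, and let $h$ be their number.
We add three more:
\begin{align*}
\text{collect:}&\quad \pl{run}+\pl{credit}\to\pl{run},\\
\text{accept:}&\quad \pl{run}+q_f\to\pl{done},\\
\text{flood:}&\quad \pl{done}\to\pl{done}+(\text{one token on every place other than $\pl{run}$ and $\pl{done}$}).
\end{align*}
The marking $\veu$ has one token on each of $q_0$ and $\pl{run}$, and $C$ tokens on $\pl{ticket}$.
For each counter $x$, it has $X_x$ tokens on $x$ and $B-X_x$ tokens on $\bar x$.
The vector $\vey$ prescribes $BC$ firings of each simulating transition, $2BC$ of collect, one of accept, and $(h+2)BC$ of flood.

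The pair is proper.
Every initially marked place holds at most $BC$ tokens and is consumed by a transition that fires at least $BC$ times, so $\veu\le\pre(\vey)$.
On places other than $\pl{run}$ and $\pl{done}$, flood alone produces at least as many tokens as are consumed.
On $\pl{run}$ and $\pl{done}$ we have $u_x+\post(\vey)_x-\pre(\vey)_x=0$ and $1$, respectively.

\paragraph{From a Run to a Legal Sequence.}
Append tests of $x_0$ until the run has exactly $C$ tests.
Simulate the run, firing each of the two loops $B$ times in every test.
This fires each simulating transition at most $BC$ times and produces $2BC$ credits.
Next, fire collect, accept and flood, in this order and as often as prescribed.
At most $hBC$ firings of simulating transitions remain.
Each of them consumes at most one token from any place, and none from $\pl{run}$ or $\pl{done}$.
After the flood they can therefore be fired in any order.

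\paragraph{From a Legal Sequence to a Run.}
Consider the prefix before the only firing of accept.
Flood does not occur in it, because $\pl{done}$ is empty.
After the prefix, $\pl{run}$ stays empty forever.
So all $2BC$ firings of collect lie in the prefix, which must therefore produce at least $2BC$ credits.

Throughout the prefix, the places $x$ and $\bar x$ hold $B$ tokens together.
Also, the states and the places $e_1,e_2$ hold exactly one token together, and this token ends on $q_f$.
At most $C$ tests are entered, since each takes a ticket.
Within one test, each loop fires at most $B$ times.
To produce $2BC$ credits, both loops must fire exactly $B$ times in every test.
The first loop can do this only if $x$ is empty when the test is entered, and then the second loop leaves $x$ empty again.
Hence every test is correct, and the prefix describes an accepting run.
\end{proof}

\begin{proposition}\label{prop:hardnet}
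There is a fixed net, with all vectors $\pre_t$ and $\post_t$ nonzero, for which deciding firability of proper pairs $(\veu,\vey)$, given in binary, is \PSPACE-hard under logarithmic-space reductions.
This holds even if $\veu$ and $\vey$ are fixed affine functions of $X$ and $X^2$ for an integer $X$.
\end{proposition}
\begin{proof}
By padding, some \PSPACE-complete language is accepted by a one-tape machine $M$ that never leaves its input (including end markers).
Let $g\ge2\gamma$ be a power of two, and apply Lemma~\ref{lem:counter} with $b=1$.
An input $w$ of length $s$ is encoded by a number $X\ge g^{s-1}$.
Put $B=C=gX\ge g^s$.

If $M$ accepts $w$, it does so in $\tau=O(s\gamma^s)$ steps, since this bounds its number of configurations.
So $c\tau\le g^s$ for all sufficiently large $s$.
The finitely many shorter inputs can be replaced by fixed long inputs with the same answer.
By Lemmas~\ref{lem:counter} and~\ref{lem:net}, $M$ accepts $w$ if and only if $\vey$ is firable from $\veu$.
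The entries of $\veu$ and $\vey$ are affine in $X$ and $X^2$, and hence computable in logarithmic space.
\end{proof}

\section{Modeling Nets as Shops}\label{sec:model}
Throughout this section, we fix a net with places $[k]$ and with all vectors $\pre_t,\post_t$ nonzero.
We say that a fixed shop \emph{models} the net if there is an affine map $(\veu,\vey)\mapsto(\ven,T)$ such that, for every proper pair,
\begin{itemize}
\item $\ven\ge\vezero$ and $T$ is the largest machine load of $\ven$, and
\item $\vey$ is firable from $\veu$ if and only if $\OPT(\ven)\le T$.
\end{itemize}
Each of the next three subsections gives one modeling lemma.

\paragraph{Tokens as Jobs.}
In the first two models, a token is a job that waits between two of its operations.
For a proper pair, each place $x$ gets
\begin{itemize}
\item $u_x$ \emph{initial tokens}, which are only consumed,
\item $\pre(\vey)_x-u_x$ \emph{inner tokens}, which are first produced and later consumed, and
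\item $u_x+\post(\vey)_x-\pre(\vey)_x$ \emph{final tokens}, which are only produced.
\end{itemize}
These numbers are nonnegative, and they account for exactly $\pre(\vey)_x$ consumptions and $\post(\vey)_x$ productions.
Given a legal sequence, we assign the tokens in first-in-first-out order.
The first $u_x$ consumptions at $x$ use the initial tokens.
The $i$-th inner token serves production number $i$ and consumption number $u_x+i$.
The remaining productions use the final tokens.
By~\eqref{eq:legal}, each inner token is consumed in a strictly later firing than the one that produces it.

\subsection{Job Shops with Two Machines}\label{sec:job}
Call the machines $A$ and $B$.
We first show how two machines that are never idle can be forced to follow a walk in a graph.

Fix a set of \emph{signals}, numbered $1,\dots,\sigma$, with a distinguished signal $\circ$.
Put $a_s=\sigma+s$.
The \emph{head} of a signal $s$ consists of three operations of lengths $a_s,1,1$ on machines $A,B,A$.
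The \emph{tail} of $s$ has the same lengths on machines $B,A,B$.
The \emph{arc} $s\to s'$ is the head of $s$ followed by the tail of $s'$.

\begin{lemma}\label{lem:walk}
Consider one \emph{opening} job that is the tail of $\circ$, one \emph{closing} job that is the head of $\circ$, and any number of jobs that are sequences of arcs.
Suppose that every signal has equally many heads and tails, so that both machines have the same load $T$.
Then a schedule of makespan $T$ exists if and only if all arcs can be listed as a walk from $\circ$ to $\circ$, such that the arcs of each job keep their order and consecutive arcs belong to different jobs.
\end{lemma}
\begin{proof}
Given a walk, put the opening job before it and the closing job after it.
Run each tail simultaneously with the head that follows it.
The two have the same lengths, use opposite machines and belong to different jobs.
This is a schedule without idle time.

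Conversely, take a schedule of makespan $T$.
Neither machine is idle before time $T$.
Call a time $\theta$ \emph{clean} with signal $s$ if no operation is partly processed at $\theta$, one job $J$ is about to begin a tail of $s$, and every other unfinished job is about to begin a head.
Time $0$ is clean with signal $\circ$.
We claim that from a clean time on, this tail runs simultaneously with a head of $s$ belonging to another job.

At time $\theta$, machine $B$ can only start the operation of $J$, which has length $a_s$.
Machine $A$ starts the head of some signal $s'$ in another job $J'$.
Suppose that $a_{s'}>a_s$.
At time $\theta+a_s$, machine $A$ is still busy, and every unfinished job other than $J'$ needs $A$ next.
So $B$ is idle, a contradiction.

Suppose that $a_{s'}<a_s$.
At time $\theta+a_{s'}$, job $J$ is still on $B$, and $J'$ needs $B$ next.
So $A$ has to start a further head, and its first operation takes at least $\sigma+1$ time units.
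Meanwhile, $B$ can process only the rest of the operation of $J$ and one unit operation of $J'$.
This is $a_s-a_{s'}+1\le\sigma$ units of work, so again $B$ becomes idle.
Hence $s'=s$.

At time $\theta+a_s$, the only operation available to $B$ is the unit operation of $J'$.
If $A$ started a new head, it would be occupied for at least two time units, and $B$ would be idle after one.
So $A$ processes the unit operation of $J$.
At time $\theta+a_s+1$, the only operation available to $B$ is the last one in the tail of $J$.
By the same argument, $A$ processes the last operation in the head of $J'$.
This proves the claim.

If $J'$ is not the closing job, then $\theta+a_s+2$ is clean, and $J'$ is about to begin the tail of its current arc.
If $J'$ is the closing job, then no operation is available to $B$ at that time, so the schedule ends.
Listing the arcs by their start times gives the required walk.
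\end{proof}

\begin{lemma}[Job shop model]\label{lem:job}
The net is modeled by a fixed job shop with two machines.
\end{lemma}
\begin{proof}
The signals are $\circ$, a \emph{return} signal $r$, and two \emph{calls} $x^-,x^+$ for each place $x$.
For a transition $t$, let $c_1,\dots,c_l$ list first the calls $x^-$ for the elements $x$ of the multiset $\pre_t$, and then the calls $x^+$ for the elements of $\post_t$.
We take $y_t$ \emph{transition jobs}
\[
(\circ\to c_1)\,(r\to c_2)\cdots(r\to c_l)\,(r\to\circ).
\]
For a place $x$, an initial token is the job $(x^-\to r)$, an inner token is $(x^+\to r)(x^-\to r)$, and a final token is $(x^+\to r)$.
We add the opening and the closing job.

The signal $x^-$ has $\pre(\vey)_x$ heads and as many tails, and $x^+$ has $\post(\vey)_x$ of each.
The signal $r$ has one head and one tail for each call, and $\circ$ has $1+\sum_ty_t$ of each.
So Lemma~\ref{lem:walk} applies, and we let $T$ be the common load.

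A legal sequence gives a walk as follows.
Take the transition jobs in the order of the sequence, and answer each call by the next arc of the token assigned to it.
All requirements of Lemma~\ref{lem:walk} hold.

Conversely, consider a walk, and suppose that it is at $\circ$ with no transition job in progress, as it is initially.
The next arc starts a transition job and leads to a call.
Only token arcs leave a call, and they lead to $r$.
Only the later arcs of transition jobs leave $r$, so the walk has to continue the one job in progress.
Hence the transition jobs are executed one after another.

At any point of the walk, the number of answered calls $x^-$ is at most $u_x$ plus the number of answered calls $x^+$.
This is because each $x^-$ is answered by an initial token, or by an inner token that has already answered an $x^+$.
Apply this just after the last consuming call of each transition job.
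We obtain~\eqref{eq:legal}.
\end{proof}

\subsection{Flow Shops with Four Machines}\label{sec:flow}
Here machines $1$ and $4$ act as clocks that fix a frame of gaps on machines $2$ and $3$.
Tokens are produced in the gaps of machine $2$, wait in the buffer, and are consumed in the gaps of machine $3$.

Let $R$ be an integer larger than the size of every multiset $\pre_t$ and $\post_t$.
Put $G=R^{k+1}$ and $L=2RG$.
Give place $x$ the weight $w_x=G+R^x$, and let $w(S)$ be the total weight of a multiset $S$.
A multiset of size less than $R$ has weight less than $RG$, and it can be read off the base-$R$ digits of its weight.
Every other multiset has weight at least $RG$.
Consequently,
\begin{equation}\label{eq:decode}
\text{each $\pre_t$ and $\post_t$ has weight in $(0,L/2)$, and is the only multiset of its weight.}
\end{equation}

\begin{lemma}[Flow shop model]\label{lem:flow}
The net is modeled by a fixed flow shop with four machines.
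\end{lemma}
\begin{proof}
Write $\alpha_t=w(\pre_t)$ and $\beta_t=w(\post_t)$.
The jobs are as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
Job & Processing times & Multiplicity\\
\midrule
consuming frame of $t$ & $(L,\ \alpha_t,\ L-\alpha_t,\ L)$ & $y_t$\\
producing frame of $t$ & $(L,\ L-\beta_t,\ \beta_t,\ L)$ & $y_t$\\
carrier of $t$ & $(0,\ L-\alpha_t,\ L-\beta_t,\ 0)$ & $y_t$\\
initial token of $x$ & $(0,\ 0,\ w_x,\ 0)$ & as above\\
inner token of $x$ & $(0,\ w_x,\ w_x,\ 0)$ & as above\\
final token of $x$ & $(0,\ w_x,\ 0,\ 0)$ & as above\\
plugs & $(0,L,0,0)$ and $(0,0,L,0)$ & $2$ each\\
\bottomrule
\end{tabular}
\end{center}
Let $N=2\sum_ty_t$ be the number of frames, and let $T=(N+2)L$.
The tokens have total length $\sum_ty_t\beta_t$ on machine $2$ and $\sum_ty_t\alpha_t$ on machine $3$.
It follows that machines $2$ and $3$ have load $T$, while machines $1$ and $4$ have load $NL$.

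Suppose first that a schedule of makespan at most $T$ exists.

\paragraph{The Frames Are Rigid.}
In increasing order, the completion times of the frames on machine $1$ are at least $L,2L,\dots,NL$.
Their start times on machine $4$ are at most $2L,3L,\dots,(N+1)L$.
So the frames spend at most $NL$ time units in total between these two machines.
Each of them needs $L$ units there, so all these bounds are tight.

Number the frames in the order of machine $1$, and let $a_i\in(0,L)$ be the length of frame $i$ on machine $2$.
Frame $i$ then occupies machine $2$ during $[iL,iL+a_i]$ and machine $3$ during $[iL+a_i,(i+1)L]$.

\paragraph{The Gaps.}
On each of machines $2$ and $3$, the gaps between consecutive frames are shorter than $L$.
The two outer gaps are shorter than $2L$, so each of them contains exactly one plug.
The first gap of machine $2$ and the last gap of machine $3$ have length $L$, and are filled by their plugs.

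For $i\in[N]$, let $P_i$ be the gap after frame $i$ on machine $2$, and let $Q_i$ be the gap before frame $i$ on machine $3$.
After subtracting the plugs, $P_i$ has \emph{capacity} $L-a_i$ and $Q_i$ has capacity $a_i$.
Carriers and tokens fill these capacities exactly.
The gap $P_i$ begins at time $iL+a_i$, and $Q_i$ ends at that time.
Since these times increase with $i$,
\begin{equation}\label{eq:order}
\text{a job with operations of positive length in $P_i$ and in $Q_j$ has $i<j$.}
\end{equation}

Call a gap \emph{large} if its capacity exceeds $L/2$.
On each of the two machines, a carrier fits only into a large gap, and no gap holds two carriers.
The large gaps of machine $2$ are those of the consuming frames.
Their number and total capacity equal the number and total length of the carriers on machine $2$.
So each of them is filled exactly by a single carrier.
The same holds on machine $3$, with the producing frames.

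If a carrier of $t$ fills $P_i$, then $a_i=\alpha_t$.
By~\eqref{eq:decode}, $Q_i$ is then filled by tokens that form the multiset $\pre_t$.
We say that the carrier \emph{consumes} them.
Likewise, if a carrier of $t$ fills $Q_j$, then $P_j$ is filled by tokens that form $\post_t$, and the carrier \emph{produces} them.
For each $i$, exactly one of $P_i$ and $Q_i$ is large.
Hence every token operation of positive length is assigned to a carrier in this way.

\paragraph{From a Schedule to a Legal Sequence.}
Order the carriers as they appear on machine $2$, and consider the carrier in $P_i$.
Any token consumed by it or by an earlier carrier lies in some $Q_j$ with $j\le i$.
If this is an inner token, then by~\eqref{eq:order} it also lies in some $P_{j'}$ with $j'<i$.
It is thus produced by the carrier in $Q_{j'}$.
By~\eqref{eq:order} again, that carrier lies in some $P_{j''}$ with $j''<j'<i$, so it is an earlier carrier.
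Therefore, all tokens consumed so far are initial tokens or were produced by strictly earlier carriers.
This is~\eqref{eq:legal}.

\paragraph{From a Legal Sequence to a Schedule.}
Put the plugs into $[0,L]$ and $[T-L,T]$ on machines $2$ and $3$.
Suppose that the $l$-th firing is $t$.
Let frames $2l-1$ and $2l$ be a consuming and a producing frame of $t$, timed as above.
Put a carrier of $t$ into $P_{2l-1}$ and $Q_{2l}$.
Put the tokens consumed by this firing into $Q_{2l-1}$, and the tokens produced by it into $P_{2l}$.

All capacities are met exactly.
The carrier leaves machine $2$ at time $2lL$, when it starts on machine $3$.
An inner token produced by firing $l$ leaves machine $2$ by time $(2l+1)L$.
It is consumed by a later firing, so it starts on machine $3$ no earlier than that.
Finally, schedule each operation of length zero at time $0$ if it precedes the positive operations of its job, and at time $T$ otherwise.
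\end{proof}

\subsection{Permutation Flow Shops}
By Lemma~\ref{lem:lag}, it suffices to embed our net in a lag net.

\begin{lemma}[Permutation flow shop model]\label{lem:perm}
The net is modeled by a fixed permutation flow shop with $m=2k$ machines.
\end{lemma}
\begin{proof}
For each transition $t$, take $y_t$ jobs of type
\[
\vep^t=\bigl(\pre_t(1)+1,\ \post_t(1)+1,\ \dots,\ \pre_t(k)+1,\ \post_t(k)+1\bigr).
\]
In the lag net, this job treats place $2x-1$ as $t$ treats $x$, except that it needs and returns one extra token.

For $i\in[m-1]$, the \emph{loader} $i$ has length $0$ on the first $i$ machines and length $1$ on the others.
It adds one token to place $i$, provided that all later places are nonempty.
The \emph{unloader} $i$ has length $1$ on the first $i$ machines and length $0$ on the others.
It removes one token from place $i$, provided that all earlier places are nonempty.

We take $u_x+1$ loaders for each place $2x-1$, and $1+\sum_ty_t\|\vep^t\|_1$ loaders for each even place.
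The loaders and the jobs $\vep^t$ together have a positive effect on every place, because $(\veu,\vey)$ is proper.
We take just enough unloaders to cancel this effect.
The total effect on place $i$ is the difference between the loads of machines $i+1$ and $i$.
So all machines have the same load $T$, and Lemma~\ref{lem:lag} applies.

Given a legal sequence of the original net, fire all loaders in decreasing order of $i$, then the jobs $\vep^t$ in the given order, and then all unloaders in decreasing order of $i$.
The even places hold enough tokens throughout, so this is legal.

Conversely, take a legal sequence of the lag net.
Before each job $\vep^t$, place $2x-1$ holds at least $\pre_t(x)+1$ tokens.
It holds at most $u_x+1$ tokens plus the effect of the earlier jobs $\vep^{t'}$.
So deleting the loaders and unloaders leaves a sequence that satisfies~\eqref{eq:legal}.
\end{proof}

\subsection{Proofs of the Hardness Results}
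\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership is Lemma~\ref{lem:member}.
For hardness, apply Lemmas~\ref{lem:job}, \ref{lem:flow} and~\ref{lem:perm} to the net of Proposition~\ref{prop:hardnet}.
The resulting $\ven$ and $T$ are fixed affine functions of the two integers $X$ and $X^2$.
\end{proof}

Adding machines on which all lengths are zero gives the remaining entries of Table~\ref{tab:main}.

\begin{proof}[Proof of Corollary~\ref{cor:semilinear}]
Our reductions use logarithmic space.
The binary encodings of the vectors in a semilinear set, read in parallel, form a regular language, so membership is decidable in logarithmic space.
If the yes-instances formed a semilinear set, all of \PSPACE{} would be decidable in logarithmic space, contradicting the space hierarchy theorem.
Projections of solution sets of integer linear programs are semilinear.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
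We may assume that the machine has one tape and uses at most $\kappa\ell$ cells, for a constant $\kappa$.
Fix $b$, and pad the input with blanks to $b$ blocks of length $s=\lceil\kappa\ell/b\rceil$.
Apply Lemma~\ref{lem:counter} with $g=\gamma+1$, and Lemma~\ref{lem:net} with $B=g^s$ and a suitable $C=\ell^{O(1)}$.
Then apply Lemma~\ref{lem:job} or Lemma~\ref{lem:flow}.

The job types depend only on the machine and on $b$.
The number of jobs is $O(BC)\le g^{\kappa\ell/b}\ell^{O(1)}$.
We list these jobs explicitly and run the assumed algorithm.
Its parameter is constant, and the exponent of its running time does not depend on $b$.
Choosing $b$ large enough gives total time $O(2^{\varepsilon\ell})$.
\end{proof}

\section{Tractable Shops}\label{sec:easy}
\subsection{Flow Shops with Three Machines: Theorem~\ref{thm:three}}
The lag net of a three-machine flow shop has only two places.
Far from both axes, the order of firings can be chosen freely.
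Near an axis, only one unbounded counter remains.
We use the following three results.

\begin{proposition}\label{prop:tools}
\leavevmode
\begin{enumerate}
\item (Steinitz Lemma~\cite{GS80}.) Vectors in $\R^k$ of norm at most $1$ that sum to zero can be ordered so that every partial sum has norm at most $k$. This holds for every norm.
\item (Parikh~\cite{Par66}.) The letter-count vectors of the words of a context-free language form a semilinear set. A description of this set can be computed from a pushdown automaton for the language.
\item (Lenstra~\cite{Len83}.) Integer linear programming is \FPT{} parameterized by the number of variables.
\end{enumerate}
\end{proposition}

Consider a net with two places in which all entries of $\pre_t$ and $\post_t$ are at most $\Delta\ge1$.
Write $E\vez=\post(\vez)-\pre(\vez)$.
Call a marking \emph{deep} if both of its coordinates are at least $5\Delta$.

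\begin{lemma}\label{lem:deep}
If $\veu$ and $\veu+E\vez$ are deep, then $\vez$ is firable from $\veu$.
\end{lemma}
\begin{proof}
Let $l=\|\vez\|_1>0$.
From the effect $\post_t-\pre_t$ of each of the $l$ firings, subtract the average effect $E\vez/l$.
The resulting vectors sum to zero and have $\ell_\infty$-norm at most $2\Delta$.
Order them by the Steinitz Lemma.
Every intermediate marking is then within distance $4\Delta$ of the segment from $\veu$ to $\veu+E\vez$.
So both of its coordinates are at least $\Delta$, and every transition can fire from it.
\end{proof}

The \emph{belt} is the set of markings whose smaller coordinate is less than $6\Delta$.
Let $\mathcal A$ be the set of count vectors of legal sequences that start at $\vezero$ and visit only markings in the belt.
Define $\mathcal B$ in the same way for legal sequences that \emph{end} at $\vezero$.

\begin{lemma}\label{lem:belt}
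The sets $\mathcal A$ and $\mathcal B$ are semilinear, and descriptions of them can be computed from the net.
\end{lemma}
\begin{proof}
A pushdown automaton can track a marking $(u_1,u_2)$ in the belt.
It keeps $\min(u_1,u_2)$ and the sign of $u_1-u_2$ in its state, and $|u_1-u_2|$ in unary on its stack.
To read a transition, it first inspects the top $2\Delta+1$ stack cells.

If $|u_1-u_2|\le2\Delta$, it knows the marking exactly.
Otherwise, the larger coordinate does not block the transition and remains the larger one.
In both cases the automaton can check the transition, update its representation, and reject if the marking leaves the belt.
Parikh's theorem now gives the claim for $\mathcal A$.
For $\mathcal B$, exchange $\pre_t$ and $\post_t$ and read the sequences backwards.
\end{proof}

\begin{lemma}\label{lem:split}
Let $E\vey=\vezero$.
Then $\vey$ is firable from $\vezero$ if and only if either $\vey\in\mathcal A$, or there are $\vea\in\mathcal A$ and $\veb\in\mathcal B$ with $\vea+\veb\le\vey$ such that $E\vea$ and $-E\veb$ are deep.
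\end{lemma}
\begin{proof}
Vectors in $\mathcal A$ are firable from $\vezero$.
Given $\vea$ and $\veb$ as stated, first fire $\vea$ to reach $E\vea$.
By Lemma~\ref{lem:deep}, we can then fire $\vey-\vea-\veb$ to reach $-E\veb$.
Finally, fire $\veb$.

Conversely, take a legal sequence with count vector $\vey$.
It starts and ends at $\vezero$.
If it visits no deep marking, then $\vey\in\mathcal A$.
Otherwise, cut it at its first and at its last deep marking.
Each of these two markings is one step away from a marking that is not deep, so it lies in the belt.
Hence the first and the last piece give $\vea\in\mathcal A$ and $\veb\in\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By binary search, it suffices to test a given bound $T$ that is at least the largest load.
Add \emph{filler} jobs $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$ until all three loads equal $T$.
This does not change the answer.
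Indeed, in a schedule with integer start times, the fillers can take the idle unit intervals, with their operations of length zero at times $0$ and $T$.

As Johnson~\cite{Joh54} observed, we may restrict attention to permutation schedules.
To see this, suppose that the $l$-th job on machine $2$ starts there at time $\theta$.
The first $l$ jobs of machine $2$ have all left machine $1$ by then, so their total length on machine $1$ is at most $\theta$.
Hence machine $1$ can use the order of machine $2$.
The argument for machine $3$ is symmetric.

By Lemma~\ref{lem:lag}, it remains to decide whether the new multiplicity vector $\vey$ is firable from $\vezero$ in the lag net.
This net has two places and at most $(\Delta+1)^3$ transitions, where $\Delta=\max(1,p_{\max})$.
Since all loads are equal, $E\vey=\vezero$.

By Lemma~\ref{lem:belt}, we can describe $\mathcal A$ and $\mathcal B$ in time depending only on $\Delta$.
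The condition of Lemma~\ref{lem:split} is then a disjunction of integer linear programs, one for each choice of linear sets from these descriptions.
Their number, and the number of their variables, are bounded by a computable function of $\Delta$.
Lenstra's algorithm solves them within the claimed time.
\end{proof}

\subsection{A Single Lot Size: Proposition~\ref{prop:lot}}
We use the following theorem of Hauschildt and Jantzen~\cite{HJ94}.
Take a counter machine without tests, and label each instruction by a fixed letter or by the empty word.
Then the labels of the accepting runs that start and end with all counters zero form a regular language.

\begin{proof}[Proof of Proposition~\ref{prop:lot}]
Let $F(k)=\OPT(\ven^0+k\ven^1)-\lambda k\ge0$, and let $\rho$ be the largest number of operations of a job.
Split time into periods of length $\lambda$.
In period $i+j-1$, process the $j$-th operations of the jobs in the $i$-th copy of $\ven^1$.
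These operations fit, because each machine receives at most the load of one copy per period.
Process the jobs of $\ven^0$ afterwards, one by one.
This uses $k+\rho-1$ periods and a constant amount of additional time, so $F$ is bounded.

Fix an integer $e\ge0$.
Consider a counter machine with a clock counter and, for each operation of each job type, a counter of the jobs waiting for that operation.
It first loads the jobs of $\ven^0$ and adds $e$ to the clock.
It then repeats a loop that reads one letter, loads the jobs of $\ven^1$, and adds $\lambda$ to the clock.
After leaving the loop, it guesses a schedule as in the proof of Lemma~\ref{lem:member}, decrementing the clock in each time unit.
The operations in process and their remaining lengths are kept in its finite state, so no tests are needed.
It may accept whenever no operation is in process.

This machine accepts $k$ letters with all counters zero if and only if $F(k)\le e$.
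So the set $\{k\mid F(k)\le e\}$ is eventually periodic for each $e$.
As $F$ takes finitely many values, $F$ is eventually periodic.
\end{proof}

\section{Research Directions}\label{sec:open}
Our hard shops come from a universal computation, so their numbers of job types and their processing times are large constants.
How few job types suffice?
By Proposition~\ref{prop:lot}, a fixed job shop with one type is easy, and we do not know whether two types can be hard.

For permutation flow shops we have not located the threshold.
It lies somewhere between three machines and the constant given by Lemma~\ref{lem:perm}.

Finally, Theorem~\ref{thm:three} needs small processing times.
Is the three-machine flow shop solvable in polynomial time for a constant number of job types with \emph{large} processing times?
By Lemma~\ref{lem:lag}, this is a question about walks in the plane with few step vectors.
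A positive answer would be an analogue, for sequencing, of the theorem of Goemans and Rothvo{\ss}~\cite{GR20}.

\appendix
\section{Appendix: Omitted Proofs}
\begin{proof}[Proof of Lemma~\ref{lem:member}]
We guess a schedule with integer start times in chronological order.
We store the current time, the operation in process on each machine with its remaining length, and the number of jobs waiting for each operation of each type.
At each time, we first complete the operations that end.
We then process any number of available operations of length zero on free machines, start any available operations on free machines, and advance the time by one.
We accept if all jobs are finished by time $T$.

For permutation schedules, we instead guess the jobs one after another.
We store the remaining multiplicities and the current completion time on each machine.
Both procedures use polynomial space, and Savitch's theorem~\cite{Sav70} makes them deterministic.
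\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:counter}]
Store each block as two stacks: one for its cells to the left of the head, and one for its remaining cells.
In both stacks, the cell nearest to the head is on top.
A stack is a counter whose base-$g$ digits are the symbols, with the top symbol as the least significant digit.
All digits are nonzero, so a stack is empty exactly when its counter is zero.
All values are less than $g^s$.
Initially, the left stacks are empty and the right stacks hold $X_1,\dots,X_b$.

The state of $\mathcal M$ stores the state of $M$ and the index of the block under the head.
A push multiplies a counter by $g$ and adds a digit.
A pop divides it by $g$ and keeps the remainder in the state.
Either is carried out by moving the counter to an auxiliary counter and back, which takes a constant number of tests and $O(g^s)$ steps.

The head enters a neighboring block when the relevant stack is empty, and $\mathcal M$ halts without accepting if the head would leave $w$.
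One step of $M$ thus costs a constant number of pushes, pops and tests.
The machine $\mathcal M$ moves to $q_f$ exactly when $M$ accepts.
\end{proof}

\end{document}
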